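\documentclass[a4paper,10pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[top=2cm, bottom=2cm, left=2.4cm, right=2.4cm]{geometry}
\usepackage{hyperref}

\newtheorem{defi}{Definition}[section]
\newtheorem{theo}[defi]{Theorem}
\newtheorem{propo}[defi]{Proposition}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{corol}[defi]{Corollary}
\newtheorem{rem}[defi]{Remark}

\DeclareMathOperator{\arcsinh}{arcsinh}
\DeclareMathOperator{\arccosh}{arccosh}
\DeclareMathOperator{\diag}{diag}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bP}{\mathbf{P}}

\begin{document}
\title{The optimal Courant condition for compact leapfrog schemes of arbitrary order for symmetric hyperbolic systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
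\maketitle

\begin{abstract}
We study the compact explicit schemes that extend the leapfrog methods of Yee and Virieux to order $2m$ in both space and time. We prove that they are stable under the Courant condition of the second order scheme, for every $m$, in every dimension and for every symmetric hyperbolic system $M(x)\partial_tu+\sum_\alpha A_\alpha\partial_\alpha u=0$. This includes Maxwell's equations and anisotropic elastodynamics. The medium may be discontinuous, and the stability constant does not depend on the order. In a homogeneous medium, we compute the norm of the discrete operator exactly and we show that the threshold is sharp. The proof rests on an inequality for the partial sums of $\sin W$, where $W$ is an arcsine series with noncommuting coefficients.
\end{abstract}

\tableofcontents

\section{Introduction}

For more than fifty years, the leapfrog method on a staggered grid has been a standard tool for the simulation of linear waves. It is known as Yee's scheme in electromagnetism \cite{Yee} and as Virieux's scheme in seismology \cite{Vir}. It is explicit, it conserves an energy and, for waves of speed $c$, it is stable under the Courant condition
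\begin{equation}
\label{yee}
c\,\Delta t\,\big(h_1^{-2}+\dots+h_d^{-2}\big)^{1/2}<1 .
\end{equation}
Its weak point is that it has only order two. Longer differences in space (see, for example, \cite{Lev,FG}) do not reduce the error in time, and they divide the admissible time step by a factor that grows from $7/6$ to $\pi/2$ with the order. The modified equation method \cite{Dab,SB} raises the order in time by adding powers of the spatial operator. If one takes powers of a single discrete operator, stability becomes a question about a polynomial in one variable \cite{GJ,JR}. However, the radius of the stencil is then quadratic in the order, and the stability limit depends on the order.

\medskip

The natural remedy is to discretize each correction term with only the accuracy that it needs. The resulting schemes are still explicit, and they are {\em compact}: the scheme of order $2m$ in space and time is no wider than a staggered first derivative of order $2m$. Fourth order schemes of this type were introduced for Maxwell's equations by Fang \cite{Fang}. They were analysed for acoustics in dimensions one and two, with discontinuous media, by Gustafsson, Mossberg and Wahlund \cite{GM,GW1,GW2}. Higher order variants are used in seismic modelling \cite{TH,RL}.

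The price of compactness is that the scheme is no longer a function of a single operator, so its stability has been examined order by order. Ann\'e, Joly and Tran \cite{AJT} treated all orders for the scalar wave equation in dimension one. For the scalar wave equation in second order form, which leads to different schemes and is not considered here, it is recorded in \cite{CBHS} that \eqref{yee} is known to suffice at least for the orders $2$, $4$ and $6$. Hermite leapfrog methods \cite{VHCW} have a time step independent of the order, but they store many derivatives at each node. For first order systems in several dimensions, we know of no stability theorem for the compact schemes that covers all orders, even for Maxwell's equations in vacuum.

\medskip

In this paper, we answer the following two questions:
\begin{itemize}
\item Do the compact schemes keep the time step of the second order scheme, whatever the order, the dimension and the system?
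\item Does this remain true in heterogeneous media, with no regularity assumption?
\end{itemize}
Both answers are positive. The first main result is a bound on the norm of the discrete operator, which gives a stability constant depending only on the Courant number. The second one states that this bound is attained in homogeneous media, and that the stability threshold is exactly the one of the second order scheme.

\medskip

The arcsine function enters the problem because it expresses a derivative in terms of a centered difference. For scalar elliptic problems, Bernier \cite{Ber} obtained stability at all orders from the Stieltjes representation of its square. We also use an integral along the cuts of $\arcsin$. For a system, however, the corresponding densities have no sign and do not commute, and the integral only gives a norm estimate. The main step is to recover the sharp constant. To do so, we expand to second order around the extremal scalar scheme, and we show by a Schur test that the first order term, which is positive, absorbs the remainder.

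\section{Setting and main results}

This section contains the statements of our results. We first introduce the equations and the grids. Then we reduce the stability of a leapfrog scheme to a norm estimate, and we construct the compact schemes.

\subsection{Context}

Let $A_1,\dots,A_d$ be Hermitian matrices of size $q$. We consider the system
\begin{equation}
\label{pde}
M(x)\,\partial_t u+\sum_{\alpha=1}^d A_\alpha\,\partial_\alpha u=0,
\end{equation}
on $\mathbb{R}^d$ or on a periodic box. The medium $M$ is a bounded function with values in the Hermitian matrices. We assume that $M(x)\geq M_0$ for all $x$, where $M_0$ is a constant positive definite matrix. Inequalities between self-adjoint operators are always meant in the sense of quadratic forms. Maxwell's equations have this form with $u=(E,H)$ and $M=\diag(\varepsilon,\mu)$. So does elastodynamics, written for the velocity and the stress: the blocks of $M$ are the density and the compliance tensor.

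\medskip

We choose steps $\Delta t,h_1,\dots,h_d>0$, and we work on the grid of half steps
\[ \mathbb{G}=\tfrac{h_1}{2}\mathbb{Z}\times\dots\times\tfrac{h_d}{2}\mathbb{Z}, \]
or on its quotient by the periods. The space $\ell^2(\mathbb{G};\mathbb{C}^q)$ carries its usual scalar product, normalized by the volume of a cell, and the energy product $\langle v,w\rangle_M=\langle v,Mw\rangle$. The corresponding norms of vectors and operators are denoted by $\|\cdot\|$ and $\|\cdot\|_M$. The centered differences are
\[ \delta_\alpha v(x)=v\big(x+\tfrac{h_\alpha}{2}e_\alpha\big)-v\big(x-\tfrac{h_\alpha}{2}e_\alpha\big). \]

The {\em Courant number} of a constant medium $N$ is
\begin{equation}
\label{courant}
\nu(N)=\max_{\epsilon\in\{-1,1\}^d}\Big\|\sum_{\alpha=1}^d\epsilon_\alpha\frac{\Delta t}{h_\alpha}\,N^{-1/2}A_\alpha N^{-1/2}\Big\| .
\end{equation}
In an isotropic medium, this is the left hand side of \eqref{yee}, where $c$ is the speed of light or the speed of the pressure waves.

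\subsection{Consistency and stability}

A {\em leapfrog scheme} computes approximations $u^k$ of $u(k\Delta t/2,\cdot)$ by the recurrence
\begin{equation}
\label{leapfrog}
u^{k+1}=u^{k-1}-\bK u^k,
\end{equation}
where $\bK$ is a bounded operator which is skew-adjoint for $\langle\cdot,\cdot\rangle_M$. We call it {\em stable with constant $C$} if all its solutions satisfy
\[ \forall k\geq0,\qquad \|u^k\|_M^2+\|u^{k+1}\|_M^2\leq C^2\big(\|u^0\|_M^2+\|u^1\|_M^2\big). \]

To discuss accuracy, we take a periodic box and a smooth medium, and we let $\Delta t$ go to $0$ with fixed ratios $h_\alpha/\Delta t$. The scheme is {\em consistent of order $p$} if every smooth solution of \eqref{pde} satisfies
\[ u(t+\Delta t/2)-u(t-\Delta t/2)+\bK u(t)=\mathcal{O}(\Delta t^{p+1}), \]
uniformly on the grid and on bounded time intervals. It is {\em convergent of order $p$} if, starting from the exact values of $u^0$ and $u^1$, the error in the norm $\|\cdot\|_M$ is $\mathcal{O}(\Delta t^p)$ on bounded time intervals.

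The following lemma is classical.

\begin{lem}
\label{lax}
Let $\sigma=\frac12\|\bK\|_M$.
\begin{itemize}
\item If $\sigma<1$, then \eqref{leapfrog} is stable with constant $\big(\frac{1+\sigma}{1-\sigma}\big)^{1/2}$. If $\sigma>1$, then it has exponentially growing solutions.
\item A scheme which is consistent of order $p$, and stable with a constant independent of $\Delta t$, is convergent of order $p$.
\end{itemize}
\end{lem}

\begin{proof}
Taking the product of \eqref{leapfrog} with $u^{k+1}+u^{k-1}$ shows that
\[ \|u^k\|_M^2+\|u^{k+1}\|_M^2+\operatorname{Re}\langle u^{k+1},\bK u^k\rangle_M \]
does not depend on $k$. The last term is at most $\sigma(\|u^k\|_M^2+\|u^{k+1}\|_M^2)$ in absolute value, which gives stability. If $\sigma>1$, the spectrum of $\bK$ contains a point $2\ii\kappa$ with $\kappa$ real and $|\kappa|>1$. Then $z^2+2\ii\kappa z-1$ has a root outside the closed unit disc, and the spectral theorem gives growing solutions. Finally, the error solves \eqref{leapfrog} with a source of size $\mathcal{O}(\Delta t^{p+1})$, so the second point follows from Duhamel's formula.
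\end{proof}

\subsection{Construction of the schemes}

If $F(\tau)=\sum_{j\geq0}F_j\tau^{2j+1}$ is an odd series, with scalar or operator coefficients, we denote its partial sums at $\tau=1$ by
\[ F^{(n)}=F_0+\dots+F_n\quad\text{if }n\geq0,\qquad F^{(n)}=0\quad\text{if }n<0. \]
We will constantly use the expansion
\begin{equation}
\label{arcsin}
\theta(\tau):=\arcsin\tau=\sum_{j\geq0}c_j\tau^{2j+1},\qquad c_j=\frac{\gamma_j}{2j+1},\qquad \gamma_j=\frac1{4^j}\binom{2j}{j}.
\end{equation}

Let $L=M^{-1}\sum_\alpha A_\alpha\partial_\alpha$. The exact solution satisfies \eqref{leapfrog} with $2\sinh(\Delta t\,L/2)$ in place of $\bK$. Formally, we also have $h_\alpha\partial_\alpha/2=\arcsinh(\delta_\alpha/2)$. The compact scheme is obtained by inserting the second formula in the first one, and by keeping the terms which contain at most $2m-1$ differences.

\begin{defi}
For odd $p$, let $\bL_p=M^{-1}\sum_\alpha\frac{\Delta t}{h_\alpha}A_\alpha\delta_\alpha^{\,p}$. For $m\geq1$, the compact scheme of order $2m$ is \eqref{leapfrog} with $\bK=\bK_m$, where
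\begin{equation}
\label{Km}
\bK_m=\Big[\,2\sinh\Big(\sum_{j\geq0}(-1)^jc_j\Big(\frac\tau2\Big)^{2j+1}\bL_{2j+1}\Big)\Big]^{(m-1)} .
\end{equation}
\end{defi}

The first three operators are
\begin{align*}
\bK_1&=\bL_1,\\
\bK_2&=\bK_1+\tfrac1{24}\big(\bL_1^3-\bL_3\big),\\
\bK_3&=\bK_2+\tfrac3{640}\bL_5-\tfrac1{576}\big(\bL_1^2\bL_3+\bL_1\bL_3\bL_1+\bL_3\bL_1^2\big)+\tfrac1{1920}\bL_1^5 .
\end{align*}

\begin{propo}
\label{basic}
The operator $\bK_m$ is skew-adjoint for $\langle\cdot,\cdot\rangle_M$. The value $\bK_mv(x)$ involves $v$ and $M$ only at the points $x+\frac12(j_1h_1,\dots,j_dh_d)$ such that $|j_1|+\dots+|j_d|\leq2m-1$. The scheme is consistent of order $2m$.
\end{propo}

\begin{proof}
See Appendix \ref{app:basic}.
\end{proof}

\begin{rem}
When $M$ is constant, $\bK_m$ is the only polynomial in $\delta_1,\dots,\delta_d$ of degree at most $2m-1$ that gives the order $2m$. Indeed, the symbols of the $\delta_\alpha$ are local coordinates near the zero frequency, so such a polynomial has to be the Taylor polynomial of the exact symbol in these coordinates.
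\end{rem}

\begin{rem}
For Maxwell's equations with diagonal $\varepsilon$ and $\mu$, or for isotropic elasticity, the recurrence with $\bK_1$ splits into independent copies of the scheme of Yee or Virieux. In each copy, every component of $u$ has prescribed parities in space and time. Each $\bL_p$ acts on these parities as $\bL_1$ does, and $\bK_m$ only contains products of an odd number of such factors. So the compact scheme splits in the same way, and our stability bounds hold on the usual staggered grids.
\end{rem}

\subsection{Main results}

The scalar transport equation leads to the series
\begin{equation}
\label{aj}
\sin(\nu\arcsin\tau)=\sum_{j\geq0}a_j(\nu)\tau^{2j+1},\qquad a_j(\nu)=\frac{\nu}{(2j+1)!}\prod_{l=1}^{j}\big((2l-1)^2-\nu^2\big).
\end{equation}
We set $\sigma_n(\nu)=a_0(\nu)+\dots+a_n(\nu)$. The first theorem says that no system and no medium behaves worse than this scalar example. It is proved in Application 1 of Theorem \ref{criterion}.

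\begin{theo}
\label{main}
Let $m\geq1$, let $M\geq M_0$ be any medium, and assume that $\nu:=\nu(M_0)\leq1$. Then
\[ \tfrac12\|\bK_m\|_M\leq\sigma_{m-1}(\nu)\leq\sin\Big(\frac{\pi\nu}2\Big). \]
In particular, if $\nu<1$, the compact scheme of order $2m$ is stable with constant $\tan\big(\frac\pi4(1+\nu)\big)$.
\end{theo}

For example, in every medium with $\varepsilon\geq\varepsilon_0$ and $\mu\geq\mu_0$, the compact schemes of all orders for Maxwell's equations are stable under Yee's condition \eqref{yee} for the vacuum. The next theorem, proved in Subsection \ref{sec:sharp}, shows that neither the bound nor the threshold can be improved.

\begin{theo}
\label{sharp}
Consider the constant medium $M=M_0$ on the infinite grid, and let $\nu=\nu(M_0)$.
\begin{itemize}
\item If $\nu\leq1$, then $\frac12\|\bK_m\|_M=\sigma_{m-1}(\nu)$.
\item If $\nu>1$ and $\nu\notin\{3,5,\dots,2m-1\}$, then the scheme has exponentially growing solutions.
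\end{itemize}
\end{theo}

The exceptional values cannot be removed in general, since the scheme is exact at these values for scalar transport in dimension one. At $\nu=1$ the norm of $\bK_m$ is $2$, as for the second order scheme, and we claim no uniform bound on the solutions.

\medskip

A common lower bound $M_0$ may be pessimistic when several coefficients vary in opposite directions. For a continuous medium, the local Courant numbers are enough (see Application 2 of Theorem \ref{criterion}).

\begin{corol}
\label{local}
Let $m\geq1$ and let $M$ be continuous and periodic. Fix the ratios $h_\alpha/\Delta t$ so that $\max_x\nu(M(x))<1$. Then, for $\Delta t$ small enough, the compact scheme is stable with a constant independent of $\Delta t$. If $M$ is smooth, it is convergent of order $2m$.
\end{corol}

Note that for discontinuous media we assert stability only. High order accuracy at interfaces, and boundary conditions, are not addressed in this paper.

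\section{Arcsine series and high order formulas}

The purpose of this section is to introduce the class of operator valued series to which \eqref{Km} belongs, and to obtain a first estimate of their coefficients.

\subsection{The scalar series}

We need the two families of Wallis integrals
\[ \gamma_r=\frac2\pi\int_0^{\pi/2}\sin^{2r}\varphi\dd\varphi,\qquad E_r=\frac2\pi\int_0^{\pi/2}\sin^{2r+1}\varphi\dd\varphi . \]
The numbers $\gamma_r$ are those of \eqref{arcsin}. Both sequences decrease to $0$, and
\begin{equation}
\label{wallis}
\gamma_0=1,\qquad E_0=\frac2\pi,\qquad \gamma_r=\frac{2r-1}{2r}\,\gamma_{r-1},\qquad E_r=\frac{2r}{2r+1}\,E_{r-1},\qquad E_r\leq\gamma_r .
\end{equation}

\begin{lem}
\label{scalar}
Let $0\leq\nu\leq1$ and write $\cos(\nu\theta(\tau))=\sum_{j\geq0}b_j(\nu)\tau^{2j}$. Then, for all $r\geq0$,
\[ \sigma_r(\nu)\leq\sin\Big(\frac{\pi\nu}{2}\Big)\qquad\text{and}\qquad b_0(\nu)+\dots+b_r(\nu)\geq\gamma_r . \]
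\end{lem}

\begin{proof}
The expansion \eqref{aj} comes from the differential equation $(1-\tau^2)y''-\tau y'+\nu^2y=0$. Its coefficients are nonnegative for $0\leq\nu\leq1$, and letting $\tau$ increase to $1$ gives the first inequality.

Next, $\partial_\nu\cos(\nu\theta)=-\theta\sin(\nu\theta)$ has nonpositive coefficients, so $b_j(\nu)\geq b_j(1)$. The sum $b_0(1)+\dots+b_r(1)$ is the coefficient of $\tau^{2r}$ in $\cos\theta/(1-\tau^2)=(1-\tau^2)^{-1/2}$, which is $\gamma_r$.
\end{proof}

\subsection{The operator valued series}

\begin{defi}
Let $\mathscr{H}$ be a complex Hilbert space and let $0\leq\nu\leq1$. A linear map $\Phi$, from the real continuous odd functions on $[-1,1]$ to the bounded self-adjoint operators on $\mathscr{H}$, is {\em $\nu$-admissible} if $\|\Phi(f)\|\leq\nu\|f\|_\infty$ for all $f$. We extend it to complex functions by linearity, and we set
\[ W_\Phi(\tau)=\Phi\big(s\mapsto\arcsin(\tau s)\big),\qquad \tau\in\Omega:=\mathbb{C}\setminus\{x\in\mathbb{R} \ | \ |x|\geq1\}. \]
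\end{defi}

The function $W_\Phi$ is odd and holomorphic on $\Omega$, and it is self-adjoint for $-1<\tau<1$. It extends continuously, in norm, to each side of the cuts, because $\arcsin$ is uniformly continuous on the bounded subsets of each half plane. For $|\tau|<1$, we have
\begin{equation}
\label{Wseries}
W_\Phi(\tau)=\sum_{j\geq0}c_j\,\Phi(s^{2j+1})\,\tau^{2j+1}.
\end{equation}
The simplest example is $\Phi(f)=\nu f(1)$, for which $W_\Phi=\nu\theta$.

\begin{lem}
\label{coef}
Let $\Phi$ be $\nu$-admissible and let $F=\sin W_\Phi=\sum_{a\geq0}F_a\tau^{2a+1}$. Then
\[ \forall a\geq1,\quad\|F_a\|\leq\nu\,(E_{a-1}-E_a),\qquad\text{and}\qquad\sum_{a\geq0}F_a=\sin W_\Phi(1). \]
\end{lem}

\begin{proof}
Let $P$ and $Q$ be bounded and self-adjoint. Iterating Duhamel's formula gives $e^{\ii P+zQ}=\sum_{k\geq0}z^kT_k$, with
\[ T_k=\int_{0\leq t_1\leq\dots\leq t_k\leq1}e^{\ii(1-t_k)P}Q\,e^{\ii(t_k-t_{k-1})P}\cdots Q\,e^{\ii t_1P}\dd t,\qquad \|T_k\|\leq\frac{\|Q\|^k}{k!}. \]
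We apply this to $\pm P$ with $z=\pm1$, and we obtain
\begin{equation}
\label{dyson}
\|\sin(P+\ii Q)\|\leq e^{\|Q\|},\qquad \|\sin(P+\ii Q)-\sin(P-\ii Q)\|\leq2\sinh\|Q\| .
\end{equation}

Since $e^{\pm\ii\arcsin z}=\sqrt{1-z^2}\pm\ii z$, we have $|\operatorname{Im}\arcsin z|\leq\log(1+2|z|)$. So the first estimate in \eqref{dyson} gives $\|F(\tau)\|\leq1+2|\tau|$ on $\Omega$. For $a\geq1$, we may therefore push the contour of Cauchy's formula onto the cuts. The two cuts contribute equally because $F$ is odd, so
\[ F_a=\frac1{\ii\pi}\int_1^\infty\frac{F(x+\ii0)-F(x-\ii0)}{x^{2a+2}}\dd x . \]

For $y\geq1$, we have $\arcsin(y\pm\ii0)=\frac\pi2\pm\ii\arccosh y$. Hence $W_\Phi(x\pm\ii0)=P\pm\ii Q$, where $P$ and $Q$ are self-adjoint and $\|Q\|\leq\nu\arccosh x$. By convexity, $\sinh\|Q\|\leq\nu\sqrt{x^2-1}$. The second estimate in \eqref{dyson} and the substitution $x=1/\sin\varphi$ give
\[ \|F_a\|\leq\frac{2\nu}\pi\int_1^\infty\frac{\sqrt{x^2-1}}{x^{2a+2}}\dd x=\frac{2\nu}{\pi}\int_0^{\pi/2}\cos^2\varphi\,\sin^{2a-1}\varphi\dd\varphi=\nu\,(E_{a-1}-E_a). \]
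In particular, the series of the $F_a$ converges in norm. Its sum is obtained by letting $\tau$ increase to $1$.
\end{proof}

\section{Stability}

We first prove an inequality for admissible maps, from which Theorem \ref{main} and Corollary \ref{local} follow. Then we turn to Theorem \ref{sharp}.

\subsection{A general criterion}

\begin{theo}
\label{criterion}
Let $0\leq\nu\leq1$ and let $\Phi$ be $\nu$-admissible. Then
\[ \forall n\geq0,\qquad\big\|(\sin W_\Phi)^{(n)}\big\|\leq\sigma_n(\nu). \]
\end{theo}

\begin{proof}
We argue by induction on $n$. For $n=0$, the claim is $\|\Phi(s)\|\leq\nu$. Let $n\geq1$, and assume that the result holds at rank $n-1$ for all the $\nu$-admissible maps. We write $W=W_\Phi$. The operator $(\sin W)^{(n)}$ is self-adjoint, and it changes sign with $\Phi$. So it suffices to prove that, for each $v\in\mathscr{H}$,
\[ \mathcal{D}:=\sigma_n(\nu)\|v\|^2-\big\langle v,(\sin W)^{(n)}v\big\rangle\geq0 . \]

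\medskip
\noindent{\em Step 1: expansion around the scalar series.} By \eqref{Wseries}, we have
\[ Z:=\nu\theta-W=\sum_{j\geq0}c_jD_j\tau^{2j+1},\qquad\text{where}\quad D_j=\nu-\Phi(s^{2j+1}),\quad 0\leq D_j\leq2\nu . \]
For fixed $\tau$, we apply Taylor's formula to $\rho\mapsto\sin(\nu\theta-\rho Z)$. Only one operator is involved, so there is no commutation problem, and we get
\begin{equation}
\label{taylor}
\sin(\nu\theta)-\sin W=\cos(\nu\theta)\,Z+ZHZ,\qquad H=\int_0^1(1-\rho)\sin(\nu\theta-\rho Z)\dd\rho .
\end{equation}
The function $H=\sum_{a\geq0}H_a\tau^{2a+1}$ is odd and its coefficients are self-adjoint. We sum the coefficients of \eqref{taylor} up to the degree $2n+1$. With the notation $w_j=D_jv$, this gives
\[ \mathcal{D}=\sum_{j=0}^nc_j\big(b_0(\nu)+\dots+b_{n-j}(\nu)\big)\langle v,D_jv\rangle+\mathcal{Q},\qquad \mathcal{Q}=\sum_{j,l=0}^{n-1}c_jc_l\big\langle w_j,H^{(n-1-j-l)}w_l\big\rangle . \]
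Since $0\leq D_j\leq2$, we have $\langle v,D_jv\rangle\geq\frac12\|w_j\|^2$. By Lemma \ref{scalar},
\begin{equation}
\label{first}
\mathcal{D}\geq\frac12\sum_{j=0}^nc_j\gamma_{n-j}\|w_j\|^2+\mathcal{Q}.
\end{equation}

\medskip
\noindent{\em Step 2: bounds on the remainder.} For $0\leq\rho\leq1$, the map $\Phi_\rho(f)=(1-\rho)\nu f(1)+\rho\,\Phi(f)$ is $\nu$-admissible, and $W_{\Phi_\rho}=\nu\theta-\rho Z$. So the induction hypothesis, Lemma \ref{scalar} and Lemma \ref{coef} give
\begin{equation}
\label{Hbounds}
\|H^{(n-1)}\|\leq\frac12,\qquad\|H_a\|\leq\frac\nu2(E_{a-1}-E_a)\quad\text{for }a\geq1,\qquad\sum_{a\geq0}H_a=H(1).
\end{equation}

We claim that
\begin{equation}
\label{Hpos}
\forall r\geq0,\qquad H^{(r)}\geq0 .
\end{equation}
First, $H_0=\frac\nu2-\frac16D_0\geq\frac\nu6$. Since $E_0-E_1=\frac2{3\pi}$, we also have $H^{(1)}\geq\nu\big(\frac16-\frac1{3\pi}\big)\geq0$.

For $r\geq2$, we compare $H^{(r)}$ with $H(1)$. The spectrum of the self-adjoint operator $W(1)$ is contained in $[-\omega,\omega]$, where $\omega=\pi\nu/2$, and $H(1)=g(W(1))$ with
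\[ g(y)=\int_0^1(1-\rho)\sin\big((1-\rho)\omega+\rho y\big)\dd\rho . \]
This function is nondecreasing on $[-\omega,\omega]$. The substitution $\beta=1-2\rho$ and the concavity of the sine on $[0,\frac\pi2]$ yield
\[ H(1)\geq g(-\omega)=\frac12\int_0^1\beta\sin(\beta\omega)\dd\beta\geq\frac\nu2\int_0^1\beta\sin\Big(\frac{\pi\beta}2\Big)\dd\beta=\frac{2\nu}{\pi^2}. \]
By \eqref{Hbounds}, $\|H(1)-H^{(r)}\|\leq\frac\nu2E_r\leq\frac\nu2E_2=\frac{8\nu}{15\pi}$. As $\pi<\frac{15}4$, this proves \eqref{Hpos}.

\medskip
\noindent{\em Step 3: absorption of the remainder.} Let $w=\sum_{j=0}^{n-1}c_jw_j$. We write
\[ \mathcal{Q}=\big\langle w,H^{(n-1)}w\big\rangle-\sum_{j,l=0}^{n-1}c_jc_l\big\langle w_j,\big(H^{(n-1)}-H^{(n-1-j-l)}\big)w_l\big\rangle . \]
The first term is nonnegative by \eqref{Hpos}. For the second one, we introduce
\begin{equation}
\label{chi}
\chi_r=\begin{cases}E_{n-1-r}-E_{n-1}&\text{if }0\leq r\leq n-1,\\ 1&\text{if }r\geq n.\end{cases}
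\end{equation}
By \eqref{Hbounds}, we have $\|H^{(n-1)}-H^{(n-1-r)}\|\leq\frac12\chi_r$ for all $r\geq0$. We use the inequality
\[ 2\|w_j\|\,\|w_l\|\leq\frac{\gamma_j}{\gamma_l}\|w_j\|^2+\frac{\gamma_l}{\gamma_j}\|w_l\|^2, \]
the symmetry in $j$ and $l$, and the relation $c_l/\gamma_l=1/(2l+1)$. We find
\[ \mathcal{Q}\geq-\frac12\sum_{j=0}^{n-1}c_j\gamma_j\|w_j\|^2\sum_{l=0}^{n-1}\frac{\chi_{j+l}}{2l+1}. \]
The inner sum is controlled by the following elementary lemma, which is proved in Appendix \ref{app:schur}.

\begin{lem}
\label{schur}
For $n\geq1$ and $0\leq j\leq n-1$, the numbers \eqref{chi} satisfy
\[ \sum_{l=0}^{n-1}\frac{\chi_{j+l}}{2l+1}\leq\frac{\gamma_{n-j}}{\gamma_j}. \]
\end{lem}

\noindent Thus $\mathcal{Q}\geq-\frac12\sum_{j=0}^{n-1}c_j\gamma_{n-j}\|w_j\|^2$, and \eqref{first} gives $\mathcal{D}\geq0$.
\end{proof}

\medskip
\noindent{\bf Application 1: Proof of Theorem \ref{main}.}\\
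We take $\mathscr{H}=\ell^2(\mathbb{G};\mathbb{C}^q)$ with its usual scalar product. The operator $S_\alpha=\delta_\alpha/(2\ii)$ is the Fourier multiplier of symbol $\sin(h_\alpha\xi_\alpha/2)$, so it is self-adjoint with spectrum in $[-1,1]$. We define
\[ \Phi(f)=M^{-1/2}\Big(\sum_{\alpha=1}^d\frac{\Delta t}{h_\alpha}A_\alpha f(S_\alpha)\Big)M^{-1/2}. \]

Let us check that $\Phi$ is $\nu$-admissible. For real $f$, the operator $\Phi(f)$ is self-adjoint. It is equal to $X^*\Phi_0(f)X$, where $X=M_0^{1/2}M^{-1/2}$ and $\Phi_0(f)$ is the Fourier multiplier of symbol
\[ \sum_{\alpha=1}^df\big(\sin(h_\alpha\xi_\alpha/2)\big)\frac{\Delta t}{h_\alpha}M_0^{-1/2}A_\alpha M_0^{-1/2}. \]
The assumption $M\geq M_0$ means that $\|X\|\leq1$. By convexity, the maximum in \eqref{courant} is also the maximum over $\epsilon\in[-1,1]^d$. Hence $\|\Phi(f)\|\leq\|\Phi_0(f)\|\leq\nu\|f\|_\infty$.

Now we have $M^{1/2}\bL_{2j+1}M^{-1/2}=(2\ii)^{2j+1}\Phi(s^{2j+1})$. So, after conjugation by $M^{1/2}$, the argument of $\sinh$ in \eqref{Km} is $\ii W_\Phi$, and
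\begin{equation}
\label{link}
M^{1/2}\,\bK_m\,M^{-1/2}=2\ii\,(\sin W_\Phi)^{(m-1)} .
\end{equation}
The norm estimate follows from Theorem \ref{criterion} and Lemma \ref{scalar}. The stability constant is given by Lemma \ref{lax}, since $\frac{1+\sin y}{1-\sin y}=\tan^2(\frac\pi4+\frac y2)$. \qed

\begin{rem}
This proof does not use that $M$ acts pointwise. It applies to any bounded self-adjoint operator $M\geq M_0$, for instance to a discretization of a full permittivity tensor by symmetric averages.
\end{rem}

\medskip
\noindent{\bf Application 2: Proof of Corollary \ref{local}.}\\
The operator $\bP=\frac1{2\ii}M^{1/2}\bK_mM^{-1/2}$ is self-adjoint on $\ell^2$. Its bandwidth and its entries are bounded independently of $\Delta t$. We choose $\eta\in(0,1)$ such that $\nu':=(1-\eta)^{-1}\max_x\nu(M(x))<1$, and we set $\sigma=\sin(\pi\nu'/2)$.

Let $R\geq2m$ be an integer, let $Q$ be a cube of $R^d$ grid points and let $x_Q\in Q$. If $\Delta t$ is small enough, uniformly in $Q$, then $M\geq(1-\eta)M(x_Q)$ at all the points within $2m-1$ half steps of $Q$. By Proposition \ref{basic}, we can replace $M$ by $M(x_Q)$ at the other points without changing $\mathbf{1}_Q\bP\mathbf{1}_Q$. Theorem \ref{main} then gives $\|\mathbf{1}_Q\bP\mathbf{1}_Q\|\leq\sigma$.

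We average over all the translates of $Q$. Since $\sum_Q\|\mathbf{1}_Qv\|^2=R^d\|v\|^2$, the self-adjoint operator $\bP_R=R^{-d}\sum_Q\mathbf{1}_Q\bP\mathbf{1}_Q$ has norm at most $\sigma$. Its entry of offset $(j_1,\dots,j_d)$ is the one of $\bP$ multiplied by $\prod_\alpha(1-|j_\alpha|/R)$. Therefore $\|\bP-\bP_R\|\leq C/R$, where $C$ does not depend on $\Delta t$ or $R$. We fix $R$ such that $\sigma+C/R<1$, and we conclude with Lemma \ref{lax} and Proposition \ref{basic}. \qed

\subsection{Sharpness of the condition}
\label{sec:sharp}

\begin{proof}[Proof of Theorem \ref{sharp}]
The identity \eqref{link} is algebraic, so it holds for every value of $\nu$. As $M$ is constant, both sides are Fourier multipliers with a continuous symbol.

Let $\epsilon$ realize the maximum in \eqref{courant}, and let $B$ be the corresponding Hermitian matrix. Changing $\epsilon$ to $-\epsilon$ if necessary, we may assume that $\nu$ is an eigenvalue of $B$. For $y\in[-1,1]$, consider a frequency $\xi$ such that $\sin(h_\alpha\xi_\alpha/2)=\epsilon_\alpha y$ for all $\alpha$. At this frequency, the symbol of $W_\Phi(\tau)$ is $B\arcsin(\tau y)$. It follows that
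\[ \tfrac12\|\bK_m\|_M\geq\max_{|y|\leq1}|\Pi(y)|,\qquad\text{where}\quad\Pi(y)=\sum_{j=0}^{m-1}a_j(\nu)y^{2j+1}. \]
If $\nu\leq1$, we take $y=1$, and Theorem \ref{main} gives the equality.

By Lemma \ref{lax}, it remains to show that $\max_{[-1,1]}|\Pi|>1$ in the second case. If $\nu>2m-1$, this follows from Bernstein's inequality $|\Pi'(0)|\leq(2m-1)\max_{[-1,1]}|\Pi|$, because $\Pi'(0)=\nu$. Otherwise, $2k-1<\nu<2k+1$ for some integer $k$ with $1\leq k\leq m-1$. By \eqref{aj}, all the $a_j(\nu)$ with $j\geq m$ are nonzero and have the sign of $(-1)^k$. At the point $y=\sin\frac{(2k-1)\pi}{2\nu}\in(0,1)$, we have $\sin(\nu\arcsin y)=(-1)^{k-1}$, and thus
\[ (-1)^{k-1}\Pi(y)=1+\sum_{j\geq m}|a_j(\nu)|\,y^{2j+1}>1 . \qedhere \]
\end{proof}

\section{Appendix}

\subsection{Proof of Proposition \ref{basic}}
\label{app:basic}

The operator $\bK_m$ is a real linear combination of products $\bL_{p_1}\cdots\bL_{p_r}$, with $r$ odd and $p_1+\dots+p_r\leq2m-1$. This gives the statement about the stencil. Each $\delta_\alpha$ is skew-adjoint on $\ell^2$, so each $\bL_p$ is skew-adjoint for $\langle\cdot,\cdot\rangle_M$. Hence the adjoint of such a product is the opposite of the reversed product. A product and its reverse have the same coefficient in \eqref{Km}, so $\bK_m$ is skew-adjoint.

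\medskip

Now let $M$ and $v$ be smooth and periodic, and let the ratios $h_\alpha/\Delta t$ be fixed. Then $\bK_mv(x)$ is a finite sum of products of constant matrices and of values of $M^{-1}$ and $v$ at points $x+\Delta t\,y$, where $y$ belongs to a fixed finite set. So it is a smooth function of $(\Delta t,x)$. Its Taylor expansion in $\Delta t$ is obtained by replacing $\delta_\alpha$ by $2\sinh(h_\alpha\partial_\alpha/2)$, in the algebra of formal series in $\Delta t$ whose coefficients are differential operators.

In this algebra, $\bL_p$ is divisible by $\Delta t^p$. So is the coefficient of $\tau^p$ in the series inside the brackets of \eqref{Km}. Therefore this series can be summed at $\tau=1$, and its sum agrees with $\bK_m$ modulo $\Delta t^{2m+1}$. Since $\arcsinh(\delta_\alpha/2)=h_\alpha\partial_\alpha/2$, the sum is $2\sinh(\Delta t\,L/2)$. Taylor's formula then gives
\[ \bK_mv=\sum_{j=0}^{m-1}\frac{2}{(2j+1)!}\Big(\frac{\Delta t}2\Big)^{2j+1}L^{2j+1}v+\mathcal{O}(\Delta t^{2m+1}). \]
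A smooth solution of \eqref{pde} satisfies $\partial_t^{2j+1}u=-L^{2j+1}u$. So, for $v=u(t)$, the right hand side is equal to $u(t-\Delta t/2)-u(t+\Delta t/2)+\mathcal{O}(\Delta t^{2m+1})$, which is the consistency of order $2m$. \qed

\subsection{Proof of Lemma \ref{schur}}
\label{app:schur}

With $p=n-1-j$, the sum to be estimated is
\[ R_{p,j}=\sum_{l=0}^p\frac{E_{p-l}-E_{p+j}}{2l+1}+\sum_{l=p+1}^{p+j}\frac1{2l+1}. \]
We have to prove that $R_{p,j}\leq\gamma_{p+1}/\gamma_j$ for all $p,j\geq0$. We fix $p$, we treat the case $j=0$, and then we compare the increments of both sides in $j$.

\medskip
\noindent{\em The initial value.} By \eqref{wallis}, the sequence $(r+1)E_r$ is increasing. So $E_{p-l}-E_p\leq\frac{l}{p+1}E_{p-l}$ for $0\leq l\leq p$. We also have $E_r=(2r+3)E_{r+1}-(2r+1)E_r$. Using $\frac{l}{2l+1}\leq\frac12$ and $E_p\leq\gamma_p$, we obtain
\begin{equation}
\label{init}
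R_{p,0}\leq\frac1{2p+2}\sum_{r=0}^{p-1}E_r=\frac{(2p+1)E_p-E_0}{2p+2}\leq\gamma_{p+1}-\frac1{\pi(p+1)} .
\end{equation}

\medskip
\noindent{\em The increments of the left hand side.} Let $O_p=\sum_{l=0}^p\frac1{2l+1}$. For $p\geq1$, we have
\[ \frac{E_pO_p}{E_{p-1}O_{p-1}}\leq\frac{2p}{2p+1}\cdot\frac{2p+2}{2p+1}<1, \]
so that $E_pO_p\leq E_0O_0=2/\pi$ for all $p$. Let $j\geq1$ and $a=p+j$. Since $E_{a-1}-E_a=E_{a-1}/(2a+1)$ and $E_{a-1}\leq E_p$, we get
\[ R_{p,j}-R_{p,j-1}=\frac{1+E_{a-1}O_p}{2a+1}\leq\frac{1+2/\pi}{2a+1}. \]
If $a\geq2$, then $\frac2\pi<\frac23\leq\frac a{a+1}$. If $a=1$, the right hand side is less than $\frac12+\frac1\pi$. Consequently,
\begin{equation}
\label{incleft}
R_{p,j}-R_{p,j-1}\leq\frac1{p+j+1}+\begin{cases}1/\pi&\text{if }(p,j)=(0,1),\\0&\text{otherwise.}\end{cases}
\end{equation}

\medskip
\noindent{\em The increments of the right hand side.} Let $k=p+1$ and $\phi(j)=2j\gamma_j/(j+k)$ for $j\geq1$. The ratio
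\[ \frac{\phi(j+1)}{\phi(j)}=\frac{2j+1}{2j}\cdot\frac{j+k}{j+k+1} \]
is at least $1$ if and only if $j\leq k$, with equality for $j=k$. So $\phi(j)\leq\phi(k)=\gamma_k$ for all $j\geq1$. By \eqref{wallis}, this gives
\begin{equation}
\label{incright}
\frac{\gamma_{p+1}}{\gamma_j}-\frac{\gamma_{p+1}}{\gamma_{j-1}}=\frac{\gamma_{p+1}}{2j\gamma_j}\geq\frac1{p+j+1}.
\end{equation}

\medskip

The extra term $1/\pi$ in \eqref{incleft} occurs only once, for $p=0$, and it is compensated by the last term of \eqref{init}. Summing \eqref{incleft} and \eqref{incright} over $j$ proves the lemma. \qed

\end{document}
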